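\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\con}{\mathbin{\lrcorner}}

\title{Irreducible Trigonometric Moment Problems of Minimal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive semidefinite $k$-level Toeplitz matrix need not have a representing measure when $k\ge2$. We ask how small the rank of such a matrix can be if it is \emph{irreducible}, that is, if it spans an extreme ray and does not come from fewer variables. Let $m_1,\dots,m_k\ge2$ be the degrees and let $|m|$ be their sum. The answer was known for $k=2$.

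We show that the minimal rank is exactly $2|m|-2$ when $k=3$, and for every $k$ when all $m_i\ge 3k-6$. In the remaining cases we determine it up to an error of at most $3\lfloor k/2\rfloor-3$. The lower bounds rest on a splitting theorem: if the rank is at most $2|m|-3\lfloor k/2\rfloor$, then the problem is a direct sum of problems in $k-1$ variables. The main tool is a skew-symmetric form obtained from the resolvent of a decomposition in one variable.
\end{abstract}

\section{Introduction}

Let $m=(m_1,\dots,m_k)$ be a vector of positive integers, and put $|m|:=m_1+\dots+m_k$. Consider complex numbers $t_\gamma=\overline{t_{-\gamma}}$, indexed by the $\gamma\in\mathbb Z^k$ with $|\gamma_i|\le m_i$. The \emph{truncated trigonometric moment problem} asks for a positive measure $\mu$ on the torus $\mathbb T^k$ such that
\[
t_\gamma=\int z^\gamma\,d\mu\qquad(|\gamma_i|\le m_i).
\]
The data form the \emph{$k$-level Toeplitz matrix} $T=(t_{\alpha-\beta})_{0\le\alpha,\beta\le m}$. We write $\mathcal T_m$ for the cone of positive semidefinite matrices of this form. With $v_i(z):=(1,z,\dots,z^{m_i})^T$, the matrix of a point mass is $\bigotimes_i v_i(z_i)v_i(z_i)^*$.

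\subsection{Positivity and Rank Conditions}

The condition $T\ge0$ is necessary for a representing measure, but in several variables it is not sufficient \cite{Rud}. It is known to be sufficient in the following cases.

\smallskip
\noindent(i) $k=1$ \cite{CF}.

\noindent(ii) $\rank T\le\min_i m_i$ \cite{YXS}.

\noindent(iii) $k=2$, $m_1,m_2\ge2$ and $\rank T<2|m|-2$. This sharp bound was obtained by Blekherman, Sinn and Velasco \cite{BSV} from the syzygies of toric surfaces; see \cite[Theorem C]{QZ} for its Toeplitz form.

\noindent(iv) $k=3$, $m$ is one of $(a,1,1)$, $(2,2,1)$, $(2,2,2)$, $(3,2,1)$, and $\rank T$ is less than $2a+2$, $6$, $6$, $8$, respectively. These sharp bounds are due to Qian and Zhang \cite{QZ}, who also conjecture the value for general $m$.

\subsection{Irreducible Moment Problems}

Call $T\in\mathcal T_m$ \emph{degenerate} if, after reordering the tensor factors,
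\begin{equation}\label{deg}
T=v_i(z)v_i(z)^*\otimes T'
\end{equation}
for some $i$, some $z\in\mathbb T$ and some $(k-1)$-level Toeplitz matrix $T'\ge0$. Such a problem involves only $k-1$ variables. Call $T$ \emph{irreducible} if it spans an extreme ray of $\mathcal T_m$ and is not degenerate. An irreducible matrix has no representing measure. Every element of $\mathcal T_m$ is a sum of degenerate and irreducible matrices, so the irreducible ones are exactly the new obstructions that appear in $k$ variables.

By \eqref{deg}, a counterexample in two variables gives one of the same rank in $k$ variables. A threshold of the kind listed above can therefore never exceed $2(m_a+m_b)-2$, where $m_a,m_b\ge2$ are any two of the degrees. It does not tell us at what rank the other variables begin to matter. This leads to the following refinement of the minimal rank question of \cite{BSV,QZ}.

\begin{problem}\label{prob}
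Find the least rank $\rho(m)$ of an irreducible matrix in $\mathcal T_m$.
\end{problem}

For $k=2$ the answer is given by (iii). For $k\ge3$ and all $m_i\ge2$, we know of no earlier lower bound other than those valid for all matrices without a representing measure. For instance, (iv) gives $\rho(2,2,2)\ge6$, and we will see that $\rho(2,2,2)=10$.

\subsection{Statement of the Main Results}

\emph{From now on, $k\ge2$ and $m_i\ge2$ for all $i$.} The first result needs no extremality assumption.

\begin{theorem}\label{main1}
Let $T\in\mathcal T_m$ and $\rank T\le 2|m|-3\lfloor k/2\rfloor$. Then there is an index $i$ such that
\[
T=\sum_{z} v_i(z)v_i(z)^*\otimes T_z,\qquad \sum_z\rank T_z=\rank T,
\]
where $z$ runs over a finite subset of $\mathbb T$ and each $T_z\ge0$ is a $(k-1)$-level Toeplitz matrix.
\end{theorem}

\begin{theorem}\label{main2}
We have
\[
2|m|-3\lfloor k/2\rfloor+1\le\rho(m)\le 2|m|-2 .
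\]
If $k\le3$, or if $m_i\ge3k-6$ for all $i$, then $\rho(m)=2|m|-2$.
\end{theorem}

Table 1 lists the cases. We do not determine the exact value in its last row, and we do not treat degrees $m_i=1$.

\begin{table}[h]
\centering
\caption{The least rank of an irreducible matrix (all $m_i\ge2$)}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Degrees & $\rho(m)$ & Proved in\\ \hline\hline
$2$ & all & $2|m|-2$ & \cite{BSV}\\ \hline
$3$ & all & $2|m|-2$ & Sections \ref{sec-split}, \ref{sec-ex}\\ \hline
$\ge4$ & $\min m_i\ge3k-6$ & $2|m|-2$ & Sections \ref{sec-irr}, \ref{sec-ex}\\ \hline
$\ge4$ & $\min m_i<3k-6$ & $2|m|-O(k)$ & Sections \ref{sec-split}, \ref{sec-ex}\\ \hline
\end{tabular}
\end{table}

Qian and Zhang identify $\mathcal T_m$ with a cone of states of $|m|$ qubits with positive partial transposes. In those terms, $2|m|-2$ is the sum of the local dimensions minus two. The same expression occurs in the rank bound conjectured for extreme bipartite states by Leinaas, Myrheim and Sollid \cite{LMS}.

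At much lower ranks, Theorem \ref{main1} can be applied repeatedly until no variable is left.

\begin{corollary}\label{cor}
Suppose $m_1\le\dots\le m_k$. If $T\in\mathcal T_m$ has rank $r<2(m_1+m_2)-2$, then $T$ has an $r$-atomic representing measure.
\end{corollary}

This includes rank $5$ for the degrees $(3,2,2)$, a case listed as open in \cite{QZ}.

\section{Preliminary Results on Moment Forms}

\subsection{Real Coordinates}

For $a\in\mathbb Z_+^k$, let $P_a$ be the space of real polynomials that are homogeneous of degree $a_i$ in the pair $(x_i,y_i)$, for each $i$. Inequalities between vectors are coordinatewise, $e_i$ is the $i$-th unit vector, and $\one=(1,\dots,1)$. The vector with $b$ in position $i$ and $q$ elsewhere is denoted by $[b,q]_i$.

For a bilinear form $F$ on $P_a$ with $a_j\ge1$, define a bilinear form on $P_{a-e_j}$ by
\[
(D_jF)(f,g):=F(x_jf,y_jg)-F(y_jf,x_jg).
\]
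The operators $D_j$ commute, and they send symmetric forms to skew-symmetric forms. Testing on monomials shows that all the $D_jF$ vanish if and only if $F(f,g)$ depends only on $fg$. In particular,
\begin{equation}\label{sym}
\text{a form annihilated by all the $D_j$ is symmetric.}
\end{equation}
A \emph{moment form} is a positive semidefinite symmetric form $Q$ on $P_m$ with $D_jQ=0$ for all $j$.

Put $\ell_{i,s}:=x_i-sy_i$ for $s\in\mathbb R$, and $\ell_{i,\infty}:=y_i$. Let $a_i\ge1$. A functional on $P_a$ is \emph{$i$-atomic at $s$} if it vanishes on $\ell_{i,s}P_{a-e_i}$. Equivalently, it is evaluation at $s$ in the $i$-th pair, followed by a functional in the other pairs. By Lagrange interpolation,
\begin{equation}\label{indep}
\begin{gathered}
\text{the spaces of $i$-atomic functionals at $a_i+1$ or fewer}\\
\text{distinct points are linearly independent.}
\end{gathered}
\end{equation}
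A symmetric or skew-symmetric form $F$ is $i$-atomic at $s$ if its kernel contains $\ell_{i,s}P_{a-e_i}$. In that case $D_iF=0$.

To pass from matrices to forms, let $\zeta_j:=x_j+\sqrt{-1}\,y_j$ and set $\Lambda(\zeta^{m+\gamma}\bar\zeta^{\,m-\gamma}):=t_\gamma$. This defines a real functional $\Lambda$ on $P_{2m}$. Then $T$ is the Gram matrix of the basis $\zeta^\alpha\bar\zeta^{\,m-\alpha}$ for the Hermitian extension of $Q(f,g):=\Lambda(fg)$. We obtain a rank-preserving linear bijection from $\mathcal T_m$ onto the cone of moment forms. Under $z_j=\zeta_j/\bar\zeta_j$, points of $\mathbb T$ correspond to points of $\mathbb R\cup\{\infty\}$, and \eqref{deg} says that $Q$ is $i$-atomic. We work with forms from here on.

\subsection{Slicings}

For a positive semidefinite form $Q$ on $P_m$ and $0\le a\le m$, let
\[
K_a:=\{f\in P_a: fP_{m-a}\subseteq\ker Q\},\qquad A_a:=P_a/K_a,\qquad h(a):=\dim A_a .
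\]
Thus $h(m)=\rank Q$, and $h(0)=1$ if $Q\ne0$. A statement holds for \emph{generic} $t$ if it holds for all but finitely many real $t$.

\begin{lemma}\label{inj}
If $D_iQ=0$ and $a_i\ge1$, then multiplication by $\ell_{i,t}$ is injective from $A_{a-e_i}$ to $A_a$ for generic $t$.
\end{lemma}

\begin{proof}
Complexify, and let $\|\cdot\|$ be the Hermitian seminorm of $Q$. Since $D_iQ=0$, we have $\|\zeta_ig\|^2=\|x_ig\|^2+\|y_ig\|^2$. Applying this to $g\in fP_{m-a}$ shows that $\zeta_if\in K_a$ implies $f\in K_{a-e_i}$. So the pencil $x_i-ty_i$ is injective at $t=-\sqrt{-1}$, and one of its maximal minors is a nonzero polynomial in $t$.
\end{proof}

An \emph{$i$-slicing} of $Q$ is a finite decomposition $Q=\sum_sQ_s$ in which $Q_s$ is positive semidefinite and $i$-atomic at $s$. Note that $\ker Q\subseteq\ker Q_s$. The next lemma is the real form of the decomposition of block Toeplitz matrices in \cite{GB}.

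\begin{lemma}\label{slice}
If $Q\ge0$ and $D_iQ=0$, then $Q$ has an $i$-slicing with $\sum_s\rank Q_s=\rank Q$.
\end{lemma}

\begin{proof}
Give $A_m$ the inner product $Q$. Choose a basis $\lambda,\lambda'$ of $P_{e_i}$ such that $\lambda$ is injective on $A_{m-e_i}$. The map $\lambda f\mapsto\lambda'f$ is well defined on $\lambda A_{m-e_i}$, and it is symmetric because $D_iQ=0$. Extend it to a symmetric operator on $A_m$. If $v$ is an eigenvector with eigenvalue $\theta$, then $Q(v,\cdot)$ vanishes on $(\lambda'-\theta\lambda)P_{m-e_i}$. Write $Q=\sum_vQ(v,\cdot)^2$ over an orthonormal eigenbasis, and group the terms by eigenvalue.
\end{proof}

We say that an $i$-slicing \emph{respects} $j$ if $D_jQ_s=0$ for all $s$. In that case we can apply Lemma \ref{slice} to each $Q_s$ in the variable $j$ and regroup the terms. Hence
\begin{equation}\label{swap}
\text{if $Q$ has an $i$-slicing respecting $j$, it has a $j$-slicing respecting $i$.}
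\end{equation}

\subsection{Rank Increments}

Let $Q$ be a moment form. For $a\le m$ with $a_i\ge1$, set
\begin{align*}
\delta_i(a)&:=h(a)-h(a-e_i),\\
N^i_a(t)&:=\{\varphi\in P_a^*:\ \varphi(K_a)=0,\ \varphi\text{ is $i$-atomic at }t\}.
\end{align*}
By Lemma \ref{inj}, $\dim N^i_a(t)=\delta_i(a)$ for generic $t$. In particular, $\delta_i(a)\ge0$.

The \emph{contraction} of a functional $\varphi$ by a polynomial $g$ is $g\con\varphi:=\varphi(g\,\cdot)$. Contraction by elements of $P_{b-a}$ maps $N^i_b(t)$ into $N^i_a(t)$. The following is an elementary case of Macaulay's growth bound.

\begin{lemma}\label{mac}
Let $N\subseteq P_{a+e_j}^*$ and $N'\subseteq P_a^*$ be subspaces with $x_j\con N+y_j\con N\subseteq N'$. Then $\dim N'\ge\min\{\dim N,\ a_j+1\}$.
\end{lemma}

\begin{proof}
Suppose $\dim N'<\dim N$. For each real $s$, contraction by $\ell_{j,s}$ annihilates some nonzero $\varphi_s\in N$. Then $y_j\con\varphi_s$ is a nonzero element of $N'$, which settles the case $a_j=0$. If $a_j\ge1$, this element is $j$-atomic at $s$, and \eqref{indep} applies.
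\end{proof}

\begin{corollary}\label{mono}
Let $a\le b\le m$ and $a_i\ge1$. If $\delta_i(b)\ge q$ and $a_j\ge q-1$ for all $j\ne i$, then $\delta_i(a)\ge q$.
\end{corollary}

\begin{proof}
Lower one coordinate at a time. For $j\ne i$ use Lemma \ref{mac}. For the $i$-th coordinate, contraction by $y_i$ is injective on functionals that are $i$-atomic at a finite $t$.
\end{proof}

We say that $j$ is \emph{constant} on a space of functionals if all of them are $j$-atomic at one common point. A functional is determined by its contractions. Therefore, if $a\le b$ and $a_i,a_j\ge1$,
\begin{equation}\label{up}
\text{$j$ constant on $N^i_a(t)$}\ \Longrightarrow\ \text{$j$ constant on $N^i_b(t)$, at the same point.}
\end{equation}

\section{Moment Forms of Rank at Most $2|m|-3\lfloor k/2\rfloor$}\label{sec-split}

Let $Q$ be a moment form, and fix an $i$-slicing $Q=\sum_sQ_s$. We write $i\to j$ if this slicing does \emph{not} respect $j$; necessarily $j\ne i$. Put
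\[
\kappa_s(t):=\frac{1+st}{s-t},\qquad\kappa_\infty(t):=t,\qquad
\Omega_j(t):=\sum_s\kappa_s(t)\,D_jQ_s\quad(j\ne i).
\]
Each $\Omega_j(t)$ is a skew-symmetric form on $P_{m-e_j}$. The functions $\kappa_s$ have distinct poles, so $i\to j$ if and only if $\Omega_j$ is not identically zero. Moreover,
\begin{equation}\label{comm}
D_i\Omega_j=0,\qquad D_l\Omega_j=D_j\Omega_l\qquad(j,l\ne i).
\end{equation}

\begin{lemma}\label{res}
For generic $t$, every functional $\Omega_j(t)(f,\cdot)$ lies in $N^i_{m-e_j}(t)$. Consequently, $i\to j$ implies $\delta_i(m-e_j)\ge2$.
\end{lemma}

\begin{proof}
These functionals vanish on $K_{m-e_j}$ because $\ker Q\subseteq\ker Q_s$. For every $s$, including $s=\infty$, we have $\kappa_s(t)\ell_{i,t}\equiv y_i+tx_i$ modulo $\ell_{i,s}$. Since $D_jQ_s$ is $i$-atomic at $s$,
\[
\Omega_j(t)(f,\ell_{i,t}g)=\sum_sD_jQ_s\big(f,(y_i+tx_i)g\big)=D_jQ\big(f,(y_i+tx_i)g\big)=0 .
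\]
The second assertion follows because a nonzero skew-symmetric form has rank at least $2$.
\end{proof}

\begin{lemma}\label{frozen}
Let $j\ne i$ and $a\le[m_i,1]_i$, with $a_i=m_i$ and $a_j=1$. If $i\to j$, then $j$ is constant on $N^i_a(t)$ for only finitely many $t$.
\end{lemma}

\begin{proof}
Suppose $j$ is constant on $N^i_a(t)$, where $t$ is as in Lemma \ref{res}. For each $l\ne i$ we have $a\le m-e_l$. By \eqref{up} and Lemma \ref{res}, the form $\Omega_l(t)$ is $j$-atomic, so $D_j\Omega_l(t)=0$. By \eqref{comm}, $\Omega_j(t)$ is then annihilated by all of $D_1,\dots,D_k$. It is symmetric by \eqref{sym} and also skew-symmetric, so it is zero. A nonzero rational function has only finitely many zeros.
\end{proof}

Corollary \ref{mono} carries the inequality $\delta_i\ge2$ down to degree $\one$. The next lemma allows us to continue below that degree.

\begin{lemma}\label{bottom}
If $i\to j$ and $a\le\one$ satisfies $a_i=a_j=1$, then $\delta_i(a)\ge2$.
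\end{lemma}

\begin{proof}
Let $b$ be $a$ with its $i$-th entry raised to $m_i$. Contraction by a power of $y_i$ gives $\delta_i(a)\ge\delta_i(b)$, so it suffices to show that $\delta_i(b)\ge2$. By Lemma \ref{res} and Corollary \ref{mono}, $\delta_i(b')\ge1$ whenever $e_i\le b'\le m-e_j$. Suppose, then, that $N^i_b(t)$ is spanned by a single functional $\nu$, for generic $t$.

Let $l\ne i,j$ with $b_l=1$. Since $b+e_l\le m-e_j$, there is a nonzero $\varphi\in N^i_{b+e_l}(t)$. Both $x_l\con\varphi$ and $y_l\con\varphi$ are multiples of $\nu$, so $\varphi$ is $l$-atomic. One of these multiples is nonzero, so $\nu$ is $l$-atomic too.

Thus $\nu$ is a product of point evaluations and a functional on $P_{e_j}$. Every functional on $P_{e_j}$ is a multiple of a point evaluation. So $j$ is constant on $N^i_b(t)$ for generic $t$, contrary to Lemma \ref{frozen}.
\end{proof}

We now add up the increments. Put $\varepsilon(a):=h(a)-2|a|$.

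\begin{proposition}\label{chain}
Suppose that for each $i$ we have chosen an $i$-slicing of $Q$ that does not consist of moment forms. Let $c$ be the number of strongly connected components of the directed graph $\to$ that no arrow leaves. Then $c\le\lfloor k/2\rfloor$, and:

\smallskip
\noindent{\rm(i)} $\varepsilon(\one)\ge1-c$;

\noindent{\rm(ii)} $\varepsilon(a)\le\varepsilon(b)$ for $\one\le a\le b\le m-\one$;

\noindent{\rm(iii)} $\varepsilon(m)\ge\varepsilon(m-\one)-2c$.

\smallskip
\noindent In particular, $\rank Q\ge2|m|-3c+1$.
\end{proposition}

\begin{proof}
Every vertex has an arrow to a different vertex, so each of the $c$ components has at least two vertices. Choose one \emph{root} in each of them. Every vertex has a directed path to a root. Order the vertices by increasing distance to the set of roots. Then each vertex that is not a root has an arrow to an earlier vertex.

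(i) Pass from $0$ to $\one$ by raising the coordinates in this order. By Lemma \ref{bottom}, each vertex that is not a root increases $h$ by at least $2$. By Lemma \ref{res} and Corollary \ref{mono} with $q=1$, each root increases $h$ by at least $1$. Since $h(0)=1$, we get $h(\one)\ge2k-c+1$.

(ii) If $\one\le a\le m-\one$ and $i\to j$, then $a\le m-e_j$. So $\delta_i(a)\ge2$, by Lemma \ref{res} and Corollary \ref{mono} with $q=2$.

(iii) Pass from $m$ to $m-\one$ by lowering the coordinates in the same order. Suppose that $i$ is not a root, and let $i\to j$ with $j$ earlier. When the $i$-th coordinate is lowered, the current degree $a$ satisfies $\one\le a\le m-e_j$, so $\delta_i(a)\ge2$. The increments at the roots are nonnegative. Hence $h(m)\ge h(m-\one)+2(k-c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For each $i$, take the slicing given by Lemma \ref{slice}. By Proposition \ref{chain} and the bound on the rank, one of these slicings consists of moment forms. It is the required decomposition.
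\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since all degrees are at least $2$, we have $2|m|-3\lfloor k/2\rfloor\ge2(m_1+m_2)-3$. So Theorem \ref{main1} applies. If $k\ge3$, the matrices $T_z$ again satisfy the hypothesis, and we use induction on $k$. If $k=2$, we apply Lemma \ref{slice} to each $T_z$.
\end{proof}

No slicing of an irreducible form consists of moment forms, since otherwise the form would be proportional to one of the slices. Proposition \ref{chain} therefore gives
\begin{equation}\label{low}
\rho(m)\ge2|m|-3\lfloor k/2\rfloor+1 .
\end{equation}
For $k\le3$, the right-hand side equals $2|m|-2$.

\section{Irreducible Forms with $k\ge4$ and $m_i\ge3k-6$}\label{sec-irr}

The bound of Proposition \ref{chain} is $2|m|-2$ when $c=1$. We will show that if the rank is smaller and the degrees are large, then $Q$ is a sum of two moment forms, one of them carried by a coordinate subtorus. Curto and Yoo \cite{CY} use a separation of this kind for moment matrices on a pair of lines.

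\begin{theorem}\label{large}
Let $k\ge4$ and $m_i\ge3k-6$ for all $i$. Then every irreducible moment form has rank at least $2|m|-2$.
\end{theorem}

\begin{proof}
Suppose $Q$ is irreducible and $\varepsilon(m)\le-3$. Choose any slicings, and let $c\le k/2$ be as in Proposition \ref{chain}. That proposition gives $c\ge2$ and
\begin{equation}\label{slack}
1-c\le\varepsilon(a)\le2c-3\qquad(\one\le a\le m-\one).
\end{equation}
We abbreviate $N^i(t):=N^i_{[m_i,1]_i}(t)$.

\medskip
\noindent\textit{Step 1. For generic $t$ we have $\dim N^i(t)=2$. Moreover, $\delta_i(m-e_l)\le2$ for all $l\ne i$.}

Let $q\in\{1,2\}$, and suppose $\delta_i([m_i,q]_i)\ge3$. The increment $\delta_i$ does not decrease when the $i$-th coordinate is lowered. Hence
\[
\varepsilon([m_i-1,q]_i)\ge\varepsilon([1,q]_i)+m_i-2\ge m_i-1-c .
\]
This contradicts \eqref{slack}, because $m_i\ge3k-6\ge3k/2\ge3c$. So $\delta_i([m_i,q]_i)\le2$. For $q=1$ equality holds, by Lemma \ref{res} and Corollary \ref{mono}. The case $q=2$ and Corollary \ref{mono} give $\delta_i(m-e_l)\le2$.

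Now let $i\to l$, for any $i$-slicing, and let $t$ be generic. It follows that $\Omega_l(t)=\nu\otimes\nu'-\nu'\otimes\nu$ for a basis $\nu,\nu'$ of $N^i_{m-e_l}(t)$. By Lemma \ref{mac},
\begin{equation}\label{span}
\text{the contractions of $N^i_{m-e_l}(t)$ span $N^i(t)$.}
\end{equation}

\medskip
\noindent\textit{Step 2. The relation $\to$ does not depend on the slicings, and it is symmetric.}

Take any $i$-slicing and $j\ne i$. If $i\to j$, then $j$ is constant on $N^i(t)$ for only finitely many $t$, by Lemma \ref{frozen}. We claim that if $i\not\to j$, then $j$ is constant on $N^i(t)$ for generic $t$.

Choose $l$ with $i\to l$, and let $\nu,\nu'$ be as above. By \eqref{comm}, $D_j\Omega_l(t)=0$. Evaluating this form at $(f,f)$ shows that the matrix of linear functionals
\[
\begin{pmatrix}x_j\con\nu&y_j\con\nu\\ x_j\con\nu'&y_j\con\nu'\end{pmatrix}
\]
has identically zero determinant. By unique factorization, its rows or its columns are linearly dependent over $\mathbb R$. The rows are independent because $\nu$ and $\nu'$ are. So the columns are dependent, which says that $j$ is constant on $N^i_{m-e_l}(t)$. The claim follows from \eqref{span}.

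The spaces $N^i(t)$ depend only on $Q$, so the same is true of $\to$. Symmetry now follows from \eqref{swap}.

We may therefore regard $\to$ as an undirected graph with $c\ge2$ components. Let $I$ be one component and let $J\ne\emptyset$ be its complement.

\medskip
\noindent\textit{Step 3. For $i\in I$ and $j\in J$, there are a point $s_{ij}$ and a nonzero binary form $p_{ij}(x_i,y_i)$ of degree $m_i-1$ such that}
\begin{equation}\label{rel}
p_{ij}\,\ell_{j,s_{ij}}\in K_{(m_i-1)e_i+e_j}.
\end{equation}

For generic $t$, the space $N^i(t)$ is $j$-atomic at some point $\sigma(t)$. Suppose that $\sigma$ takes infinitely many values, and choose $l\in I$ adjacent to $i$. By \eqref{up},
\[
N^i_{m-e_l}(t)\subseteq N^j_{m-e_l}(\sigma(t)).
\]
Since $j\not\to l$, Step 2 and \eqref{up} show that $l$ is constant on the right-hand side for infinitely many $t$. By \eqref{span}, $l$ is then constant on $N^i(t)$ for infinitely many $t$. This contradicts Lemma \ref{frozen}. Hence some value $s_{ij}$ of $\sigma$ is taken infinitely often. Write $\ell:=\ell_{j,s_{ij}}$.

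Let $a:=[m_i-1,1]_i$, and choose $m_i$ generic values of $t$ with $\sigma(t)=s_{ij}$. By \eqref{indep}, the spaces $y_i\con N^i(t)$ span a subspace of $A_a^*$ of dimension $2m_i$. This subspace annihilates $\ell P_{a-e_j}$. By \eqref{slack}, the image of $\ell P_{a-e_j}$ in $A_a$ therefore has dimension at most
\[
h(a)-2m_i\le(2k-4)+(2c-3)\le3k-7<m_i .
\]
By Lemma \ref{inj}, multiplication by a product of generic linear forms embeds $A_{(m_i-1)e_i+e_j}$ in $A_a$. It sends multiples of $\ell$ to multiples of $\ell$. Since $\ell P_{(m_i-1)e_i}$ has dimension $m_i$, it must meet $K_{(m_i-1)e_i+e_j}$ nontrivially. This proves \eqref{rel}.

\medskip
\noindent\textit{Step 4. The point $s_{ij}$ does not depend on $i\in I$.}

Suppose that $i,l\in I$ are adjacent and $s_{ij}\ne s_{lj}$. Take a $j$-slicing $Q=\sum_sQ_s$. It respects both $i$ and $l$, since $j$ lies in another component.

If $s\ne s_{ij}$, then $\ell_{j,s}$ and $\ell_{j,s_{ij}}$ span $P_{e_j}$. By \eqref{rel}, $\ker Q_s$ then contains all multiples of $p_{ij}$. In an $i$-slicing $Q_s=\sum_zR_z$, we thus have $R_z=0$ unless $p_{ij}$ vanishes at $z$. There are at most $m_i-1$ such points, and $\sum_zD_lR_z=0$. By \eqref{indep}, every $D_lR_z$ is zero. So $Q_s$ has an $i$-slicing respecting $l$.

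If $s=s_{ij}$, then $s\ne s_{lj}$. The same argument with $i$ and $l$ exchanged, followed by \eqref{swap}, gives the same conclusion.

Summing over $s$, we obtain an $i$-slicing of $Q$ that respects $l$. This contradicts Step 2. Since $I$ is connected, we may write $\ell_j:=\ell_{j,s_{ij}}$ for all $i\in I$.

\medskip
\noindent\textit{Step 5. Separation of $Q$.}

Give $A_m$ the inner product $Q$. Let $H\subseteq A_m$ be the image of $\sum_{j\in J}\ell_jP_{m-e_j}$, and let $\pi$ be the orthogonal projection onto $H$. Put
\[
Q'(f,g):=Q(\pi f,\pi g),\qquad Q'':=Q-Q' .
\]
Both forms are positive semidefinite. We show that they are moment forms. For $j\in J$, the form $Q''$ is $j$-atomic, so $D_jQ''=0$ and hence $D_jQ'=0$.

Let $i\in I$, and take an $i$-slicing $Q=\sum_sQ_s$. Let $H_z$ consist of the elements of $H$ that lie in $\ker Q_s$ for all $s\ne z$. The spaces $H_z$ are mutually orthogonal. For $v\in H_z$, the functional $Q(v,\cdot)=Q_z(v,\cdot)$ is $i$-atomic.

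These spaces span $H$. Indeed, fix $j\in J$, and let $Z$ be the set of zeros of $p_{ij}$ in $\mathbb R\cup\{\infty\}$. For $s\notin Z$, relation \eqref{rel} shows that $\ell_jP_{m-e_j}\subseteq\ker Q_s$. By interpolation in the $i$-th variable, every $f\in\ell_jP_{m-e_j}$ can be written as $f_*+\sum_{z\in Z}f_z$ with all terms in $\ell_jP_{m-e_j}$. Here $f_*$ vanishes at every point of $Z$, and $f_z$ vanishes at every point of $Z\setminus\{z\}$. Then $f_*\in\ker Q$, and the class of $f_z$ lies in $H_z$.

Taking orthonormal bases of the $H_z$, we see that $Q'$ is a sum of squares of $i$-atomic functionals. So $D_iQ'=0$, and hence $D_iQ''=0$. Thus $Q'$ and $Q''$ are moment forms. Since $Q$ spans an extreme ray, $\pi$ is a scalar, and so $H=0$ or $H=A_m$.

\medskip
\noindent\textit{Step 6. Neither case can occur.}

If $H=0$, then $Q$ is $j$-atomic for $j\in J$, so $Q$ is degenerate.

To exclude $H=A_m$, choose adjacent $i,l\in I$. Let $G$ be the image of $\sum_{j\in J}\ell_jP_{m-e_l-e_j}$ in $A_{m-e_l}$. For generic $t$, none of the $p_{ij}$ vanishes at $t$. By \eqref{rel}, the nonzero space $N^i_{m-e_l}(t)$ then annihilates $G$. Hence $\dim G<h(m-e_l)\le h(m)$.

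Now choose a linear form $\lambda\in P_{e_l}$ that divides none of the $p_{lj}$, $j\in J$. Then
\[
P_{m_le_l}=\lambda P_{(m_l-1)e_l}+p_{lj}P_{e_l}.
\]
Together with \eqref{rel}, this gives $H=\lambda G$. So $\dim H<h(m)$, and the proof is complete.
\end{proof}

\section{Irreducible Forms of Rank at Most $2|m|-2$}\label{sec-ex}

Two-variable examples of the required rank are known \cite{BSV,QZ}, and so is the device of merging variables \cite{QZ}. We give a construction for completeness. It follows Blekherman's use of Cayley--Bacharach relations \cite{Ble}. The rank is lowered by subtracting a multiple of one point evaluation, as in \cite{Ble,CY}.

\begin{example}\label{square}
Let $p,q\ge2$ and $n:=2p+2q$. Let $C$ be the cycle of four lines $x_1y_1x_2y_2=0$. The forms in $P_{(p,q)}$ that vanish on $C$ have no other common zero. The restrictions of $P_{(p,q)}$ to $C$ form a space of dimension $n$.

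Choose $f\in P_{(p,q)}$ whose restriction to each line is $\prod_\nu(x+a_\nu y)$, where the $a_\nu$ are distinct positive numbers with product $1$. These prescriptions agree at the four corners. Let $\Gamma$ be the set of the $n$ zeros of $f$ on $C$.

Suppose $g$ vanishes at all points of $\Gamma$ except possibly one. On three of the lines, $g$ equals $\theta f$ for a single constant $\theta$. On the fourth line, $g-\theta f$ also vanishes at both corners, so it has more zeros than its degree. Hence $g=\theta f$ on $C$.

It follows that any $n-1$ of the evaluations $\ev_\gamma$, $\gamma\in\Gamma$, are independent, while all $n$ are dependent. Rescale them so that $\sum_\gamma\ev_\gamma=0$. Fix $\gamma_0\in\Gamma$ and set
\[
Q_0:=\sum_{\gamma\ne\gamma_0}\ev_\gamma^2-\frac1{n-1}\ev_{\gamma_0}^2 .
\]
By the Cauchy--Schwarz inequality, $Q_0$ is a moment form of rank $n-2$. Its kernel contains the forms vanishing on $C$, the form $f$, and a form $g_0$ with $\ev_\gamma(g_0)=1$ for all $\gamma\ne\gamma_0$. Since $\ev_{\gamma_0}(g_0)=1-n$, the elements of $\ker Q_0$ have no common real zero.
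\end{example}

\begin{proposition}\label{upper}
$\rho(m)\le2|m|-2$.
\end{proposition}

\begin{proof}
Take $p:=m_1$ and $q:=m_2+\dots+m_k$ in Example \ref{square}. Let $\Delta$ be the substitution that replaces $(x_j,y_j)$ by $(x_2,y_2)$ for all $j\ge2$. It is surjective in every degree. So $Q(f,g):=Q_0(\Delta f,\Delta g)$ is a moment form on $P_m$ of rank $2|m|-2$.

Write $Q$ as a sum of generators of extreme rays, and let $R\ne0$ be one of them. Then $\ker Q\subseteq\ker R$, so $\rank R\le2|m|-2$. Also, $R(f,g)=R_0(\Delta f,\Delta g)$ for a moment form $R_0$ on $P_{(p,q)}$ with $\ker Q_0\subseteq\ker R_0$.

If $R$ were degenerate, $R_0$ would be atomic in one of its two variables. Lemma \ref{slice}, applied in the other variable, would then give a real point evaluation that vanishes on $\ker Q_0$. There is no such evaluation, so $R$ is irreducible.
\end{proof}

Theorem \ref{main2} follows from \eqref{low}, Theorem \ref{large} and Proposition \ref{upper}.

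\end{document}
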